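\documentclass[12pt,journal,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\eu}{\mathrm{e}}
\newcommand{\snr}{{\mathsf{S}}}
\newcommand{\inr}{{\mathsf{I}}}
\newcommand{\gap}{{\mathsf{gap}}}
\newcommand{\pam}{{\mathsf{PAM}}}
\newcommand{\Rout}{\mathcal{R}_{\text{out}}}
\newcommand{\Rin}{\mathcal{R}_{\text{in}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Interference as Noise: A Friend for All Channel Gains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof that Treating Interference as Noise without Time Sharing (TINnoTS) is approximately optimal for the two-user Gaussian Interference Channel (G-IC). Dytso, Tuninetti and Devroye obtained such a result for the symmetric channel with \emph{mixed inputs}, which add a Gaussian variable to a Pulse Amplitude Modulation (PAM) variable. They treat five regimes separately. In two of them the gap grows with the signal strength and an outage set of channel gains is excluded.

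Here one formula for the PAM sizes comes within $3.64$~bits per user of the Etkin-Tse-Wang outer bound, for all channel gains, symmetric or not. The sizes are read off directly from the inequalities of the outer bound. A power back-off of at most $6$~dB, found by averaging, keeps the received points apart at both receivers. The smaller gaps known in very weak and very strong interference take a few more lines, and the same tools cover inputs that are not allowed to back off.
\end{abstract}

\section{Introduction}

In each use of the real two-user G-IC the receivers observe
\begin{subequations}
\begin{align}
Y_1&=h_{11}X_1+h_{12}X_2+Z_1,\\
Y_2&=h_{21}X_1+h_{22}X_2+Z_2,
\end{align}
\end{subequations}
where $Z_i\sim\mathcal{N}(0,1)$, the gains are known constants, and the inputs obey $\mathbb{E}[X_i^2]\le 1$. Throughout, $(i,j)$ is $(1,2)$ or $(2,1)$. We write $\snr_i:=h_{ii}^2$ and $\inr_i:=h_{ij}^2$ for the signal and interference strengths at receiver~$i$. The channel is \emph{symmetric} if $\snr_1=\snr_2=\snr$ and $\inr_1=\inr_2=\inr$.

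Independent i.i.d.\ codebooks and single-user decoding achieve
\begin{align}
\Rin^{\text{TINnoTS}}=\bigcup_{P_{X_1}P_{X_2}}
\left\{\begin{array}{l}0\le R_1\le I(X_1;Y_1)\\ 0\le R_2\le I(X_2;Y_2)\end{array}\right\},
\label{eq:tin}
\end{align}
where the union is over inputs that meet the power constraint and no convex hull is taken. Our aim is to show, by as direct an argument as possible, that this region is never far from the capacity region.

\subsection{Past Work}

Etkin, Tse and Wang~\cite{ETW} approximated the capacity region to within $1/2$~bit with a Han-Kobayashi scheme, in which part of the interference is decoded. With Gaussian inputs, treating interference as noise is approximately optimal when the interference is very weak~\cite{ETW,Geng}.

Dytso, Tuninetti and Devroye~\cite{DTD} evaluated~\eqref{eq:tin} with mixed inputs. Their main result~\cite[Theorem~7]{DTD} bounds the gap to the outer bound for the symmetric G-IC as listed in Table~\ref{tab:old}, where $L:=1+\frac12\ln(1+\min(\snr,\inr))$ and the two moderately weak regimes are separated by the condition
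\begin{align}
(1+\snr)\Big(1+\frac{\snr}{1+\inr}\Big)>\Big(1+\inr+\frac{\snr}{1+\inr}\Big)^2.
\label{eq:weak2}
\end{align}
Their proof parameterizes each face of the outer bound in each regime, chooses inputs for that face, and estimates the resulting minimum distances. Some asymmetric channels are covered in~\cite[Theorem~8]{DTD}, and the others are left open.

\begin{table}[t]
\centering
\caption{The gaps of~\cite[Theorem~7]{DTD}. Rows marked $*$ exclude an outage set of measure $\gamma\in(0,1]$.}
\label{tab:old}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
Regime & Condition & Gap (bits)\\ \hline
Very weak & $\snr\ge\inr(1+\inr)$ & $\frac12$\\
Weak2 & $\snr<\inr(1+\inr)$, \eqref{eq:weak2} holds & $\frac12\log\frac{608\pi\eu}{27}\approx3.79$\\
Weak1$^*$ & $\inr\le\snr$, \eqref{eq:weak2} fails & $\frac12\log\big(\frac{16\pi\eu}{3}(1+45L^2/\gamma^2)\big)$\\
Strong$^*$ & $\snr<\inr<\snr(1+\snr)$ & $\frac12\log\big(\frac{2\pi\eu}{3}(1+8L^2/\gamma^2)\big)$\\
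Very strong & $\inr\ge\snr(1+\snr)$ & $\frac12\log\frac{2\pi\eu}{3}\approx1.25$\\ \hline
\end{tabular}
\end{table}

The other arguments we know of pass through the linear deterministic channel. As recalled in~\cite{DTD}, combining~\cite[Remark~6.12]{EK} with~\cite{BT} gives a constant gap, at a cost of up to $18.6$~bits for the change of model. Li, Huang, Liu and Pfister~\cite{Li} translated deterministic schemes into discrete inputs for the symmetric sum-rate. Qiu, Huang and Yuan~\cite{QHY} obtained a constant gap for all gains with multi-layer PAM inputs. Their schemes are designed for the corner points in twelve subregimes, and in general the rest of the region is reached by time sharing. Shao and Qiu~\cite{SQ} discuss this limitation and work without the deterministic model on the broadcast channel.

Union bounds over integer pairs are the standard way to control minimum distances outside an outage set~\cite{DTD,Mot,NM,OEN}, and generic multipliers at the transmitters are familiar from real interference alignment~\cite{Mot}. We use both ideas. The point is that the outage can be placed on a scale factor that the transmitter is free to choose, so that no channel gain has to be excluded.

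\subsection{Contributions and Paper Outline}

\begin{enumerate}
\item In Section~\ref{sec:tools} we recall the Ozarow-Wyner bound. Proposition~\ref{prop:dmin} then bounds the minimum distance of a sum of two PAMs when one spacing is random.
\item In Section~\ref{sec:bounds}, Proposition~\ref{prop:split} assigns constellation sizes to every point of the outer bound by a single formula. It replaces the analysis of regimes, faces and corner points.
\item In Section~\ref{sec:main}, Theorem~\ref{thm:main} gives a gap of $3.64$~bits for every G-IC, and implies all the gaps of Table~\ref{tab:old} with no outage set.
\item Section~\ref{sec:full}, which is not needed for Theorem~\ref{thm:main}, treats inputs normalized exactly as in~\cite{DTD}, that is, without back-off.
\end{enumerate}
Section~\ref{sec:concl} contains closing remarks.

\subsection{Notation}

\begin{itemize}
\item $\log$ is to base $2$, $\ln$ is to base $\eu$, and $[x]^+:=\max(x,0)$.
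\item A pair $(R_1,R_2)$ is \emph{within $g$} of a region if that region contains $([R_1-g]^+,[R_2-g]^+)$.
\item $\pam(N,d)$ is the uniform law on $N$ points with spacing $d$ and mean zero. Its energy is $d^2(N^2-1)/12$.
\item For spacings $a,b$ and sizes $N,N'$ we let
\[
d_{\min}(a,N;b,N'):=\min\big\{|ak+bl| : (k,l)\in\mathbb{Z}^2\setminus\{(0,0)\},\ |k|<N,\ |l|<N'\big\},
\]
with $\min\emptyset=\infty$. If this is at least $\epsilon>0$, then the sum of independent $\pam(N,a)$ and $\pam(N',b)$ variables is uniform on $NN'$ points that are at least $\epsilon$ apart.
\item For symmetric channels, we drop the index from quantities that are equal for the two users.
\end{itemize}

\section{Main Tools}
\label{sec:tools}

\subsection{The Ozarow-Wyner Bound}

The following bound is due to Ozarow and Wyner~\cite{OW} for PAM, and was extended to other constellations in~\cite{DTD}. We include the proof.

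\begin{prop}
\label{prop:OW}
Let $T$ be uniform on $M$ real points that are at least $\epsilon>0$ apart. Let $Y=T+\sigma Z$, where $\sigma>0$ and $Z\sim\mathcal{N}(0,1)$ is independent of $T$. Then
\[
I(T;Y)\ge\log M-\frac12\log\left(\frac{\pi\eu}{6}\Big(1+\frac{12\sigma^2}{\epsilon^2}\Big)\right).
\]
\end{prop}
\begin{IEEEproof}
Let $U$ be uniform on $[-\epsilon/2,\epsilon/2]$ and independent of $(T,Z)$. Data processing and the Gaussian maximum entropy bound give
\[
I(T;Y)\ge I(T+U;Y)=h(T+U)-h(U-\sigma Z\,|\,Y)
\ge\log(M\epsilon)-\frac12\log\left(2\pi\eu\Big(\frac{\epsilon^2}{12}+\sigma^2\Big)\right),
\]
which is the claim.
\end{IEEEproof}

\subsection{Minimum Distance of Sum-Sets with a Random Spacing}

\begin{prop}
\label{prop:dmin}
Let $u$ be uniform on $[1/2,1]$ and let $0<\epsilon\le\min(a/2,b)$. Then
\[
\Pr\big[d_{\min}(ua,N;b,N')<\epsilon\big]\le\frac{4\epsilon(N'-1)}{a}.
\]
\end{prop}
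\begin{IEEEproof}
For an integer $k\ne0$, the variable $uk$ has density $2/|k|$ between $k/2$ and $k$. At almost every $x$ these densities add up to
\[
\sum_{|x|<k\le2|x|}\frac2k\le2,
\]
because, if $n$ is the least integer above $|x|$, only the $n$ indices $n,\dots,2n-1$ can occur. Hence, for any interval $J$, the probability that $uk\in J$ for some $k\neq0$ is at most twice the length of $J$.

Now suppose $|uak+bl|<\epsilon$ with $(k,l)\ne(0,0)$ and $|l|<N'$. The assumption on $\epsilon$ forces both $k$ and $l$ to be nonzero, and after a change of sign $1\le l\le N'-1$. For each such $l$, the inequality places $uk$ in a fixed interval of length $2\epsilon/a$. A union bound over $l$ completes the proof.
\end{IEEEproof}

\section{TINnoTS with Mixed Inputs and an Outer Bound for the G-IC}
\label{sec:bounds}

We use the mixed inputs
\begin{align}
X_i=u_iX_{iD}+\sqrt{\delta_i}\,X_{iG},\qquad
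X_{iD}\sim\pam(N_i,d_i),\qquad d_i^2=\frac{12(1-\delta_i)}{N_i^2-1},
\label{eq:input}
\end{align}
where $X_{iG}\sim\mathcal{N}(0,1)$, the four random variables are independent, and $N_i\in\mathbb{N}$, $\delta_i\in[0,1]$, $u_i\in[1/2,1]$ are constants. If $N_i=1$, then $X_{iD}=0$ and $d_i$ may be given any positive value. These inputs satisfy the power constraint. They are the inputs of~\cite{DTD} when the \emph{back-off} factors $u_i$ equal one.

At receiver~$i$ put
\begin{align*}
a_i&:=\sqrt{\snr_i}\,d_i, & b_i&:=\sqrt{\inr_i}\,d_j, & \Delta_i&:=d_{\min}(u_ia_i,N_i;u_jb_i,N_j),\\
\tau_i^2&:=1+\inr_i\delta_j, & \sigma_i^2&:=\tau_i^2+\snr_i\delta_i, & T_i&:=h_{ii}u_iX_{iD}+h_{ij}u_jX_{jD},
\end{align*}
and
\begin{align}
F_i(\epsilon):=\log N_i-\frac12\log\left(\frac{\pi\eu}{6}\,\tau_i^2\Big(\frac1{\sigma_i^2}+\frac{12}{\epsilon^2}\Big)\right).
\label{eq:F}
\end{align}
The first bound below is a simplified form of~\cite[Proposition~5]{DTD}.

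\begin{prop}
\label{prop:inner}
The inputs in~\eqref{eq:input} satisfy
\begin{subequations}
\begin{align}
I(X_i;Y_i)&\ge F_i(\epsilon) &&\text{if } 0<\epsilon\le\Delta_i,\label{eq:in1}\\
I(X_i;Y_i)&\ge F_i(\epsilon)-\log N_j &&\text{if } 0<\epsilon\le u_ia_i.\label{eq:in2}
\end{align}
\end{subequations}
\end{prop}
\begin{IEEEproof}
We have $Y_i=T_i+\sigma_iZ$ with $Z\sim\mathcal{N}(0,1)$ independent of $(X_{1D},X_{2D})$, so $h(Y_i)=I(T_i;Y_i)+h(\sigma_iZ)$. Given $X_i$, the output is a variable with at most $N_j$ values plus Gaussian noise of variance $\tau_i^2$, so $h(Y_i|X_i)\le\log N_j+h(\tau_iZ)$. Therefore
\[
I(X_i;Y_i)\ge I(T_i;Y_i)+\log(\sigma_i/\tau_i)-\log N_j.
\]
Proposition~\ref{prop:OW} with $M=N_1N_2$ gives~\eqref{eq:in1}. For~\eqref{eq:in2}, use $I(T_i;Y_i)=I(X_{1D},X_{2D};Y_i)\ge I(X_{iD};Y_i|X_{jD})$ and Proposition~\ref{prop:OW} with $M=N_i$.
\end{IEEEproof}

The constant in our main result comes from the following substitution in~\eqref{eq:F}. If $0<w\le\sigma_i$, then
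\begin{align}
F_i(\sqrt5\,w)\ge\log\Big(4N_iw\cdot\frac{\sqrt2}{\tau_i}\Big)-\gap_0,
\qquad \gap_0:=\frac12\log\frac{272\pi\eu}{15}\approx3.64.
\label{eq:key}
\end{align}

We write the outer bound multiplicatively. Let $r_i:=2^{R_i}$ and define positive numbers by
\[
s_i^2:=1+\snr_i,\quad
m_i^2:=1+\snr_i+\inr_i,\quad
p_i^2:=\max\Big(1,\frac{1+\snr_i}{1+\inr_j}\Big),\quad
v_i^2:=1+\inr_i+\frac{\snr_i}{1+\inr_j}.
\]
Note that $s_i\le m_i$ and $p_i\le v_i$.

\begin{prop}[\cite{ETW,Kramer}]
\label{prop:outer}
The capacity region lies in the set $\Rout$ of nonnegative rate pairs such that, for both choices of $(i,j)$,
\begin{align}
r_i\le s_i,\qquad r_1r_2\le m_ip_j,\qquad r_1r_2\le v_1v_2,\qquad r_i^2r_j\le m_ip_iv_j.
\label{eq:outer}
\end{align}
\end{prop}

This is the outer bound used in~\cite{DTD}. We need only the inequalities~\eqref{eq:outer}, and we turn them into constellation sizes as follows.

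\begin{prop}
\label{prop:split}
For $(R_1,R_2)\in\Rout$ let
\begin{align}
x_i:=\max\Big(1,\ \frac{r_i}{p_i},\ \frac{r_1r_2}{v_ip_j}\Big).
\label{eq:x}
\end{align}
Then
\begin{align}
r_i\le p_ix_i,\qquad r_ix_j\le m_i,\qquad r_ix_j\le v_ix_i,\qquad x_i^2\le1+\inr_j.
\label{eq:split}
\end{align}
\end{prop}
\begin{IEEEproof}
The first inequality holds by definition. Next,
\[
r_ix_j=\max\Big(r_i,\ \frac{r_1r_2}{p_j},\ \frac{r_i^2r_j}{v_jp_i}\Big).
\]
Each of the three terms is at most $m_i$ by~\eqref{eq:outer}. Each is also at most $v_ix_i$: the first because $p_i\le v_i$, the second by~\eqref{eq:x}, and the third because $r_1r_2\le v_1v_2$ bounds it by $v_ir_i/p_i$. Finally, \eqref{eq:outer} gives $x_i\le\max(1,s_i/p_i,m_i/v_i)\le\sqrt{1+\inr_j}$.
\end{IEEEproof}

\begin{rem}
If $\log x_i$ is read as a common-message rate, the first three inequalities in~\eqref{eq:split} have the form of the decoding constraints behind the compact Han-Kobayashi region~\cite{CMGE}. The analogy between PAM components and common messages is from~\cite{DTD}.
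\end{rem}

\section{Capacity Region to within a Constant Gap}
\label{sec:main}

\begin{thm}
\label{thm:main}
For every G-IC and every $(R_1,R_2)\in\Rout$, there are mixed inputs~\eqref{eq:input} such that $I(X_i;Y_i)\ge R_i-\gap$ for $i=1,2$, with the following gaps.
\begin{itemize}
\item Arbitrary channel gains:
\[
\gap=\gap_0=\frac12\log\frac{272\pi\eu}{15}\approx3.64\text{ bits}.
\]
\item Symmetric very strong interference, $\inr\ge\snr(1+\snr)$:
\[
\gap=\frac12\log\frac{2\pi\eu}{3}\approx1.25\text{ bits}.
\]
\item Symmetric very weak interference, $\snr\ge\inr(1+\inr)$:
\[
\gap=\frac12\text{ bit}.
\]
\end{itemize}
\end{thm}

\begin{rem}
\label{rem:compare}
Theorem~\ref{thm:main} yields every gap of Table~\ref{tab:old} with an empty outage set. For Weak2 this is because $272/15<608/27$. The Weak1 entry exceeds $\frac12\log(40\pi\eu/\gamma^2)$, which is larger than $\gap_0$. The Strong entry is at least $\frac12\log(6\pi\eu)>2.8$, so zero rates meet it unless $\frac12\log(1+\snr)>2.8$. In that case $L>2.9$, and this entry also exceeds $\frac12\log(40\pi\eu/\gamma^2)$.
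\end{rem}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
We take the three statements in turn.

\subsection{Arbitrary channel gains}
\label{sec:general}

\paragraph*{Inner Bound}
With $x_i$ from~\eqref{eq:x} and the power split of~\cite{ETW}, choose
\begin{align}
N_i=\Big\lceil\frac{x_i}{4}\Big\rceil,\qquad \delta_i=\frac1{1+\inr_j}.
\label{eq:choice}
\end{align}
By~\eqref{eq:split}, $\delta_i\le1/x_i^2$. If $N_i\ge2$, then $x_i>4$, so $1-\delta_i\ge15/16$, while $N_i^2-1\le3(N_i-1)^2\le3x_i^2/16$. Hence
\begin{align}
d_i\ge\sqrt{60}/x_i.
\label{eq:spacing}
\end{align}
If $N_i=1$, we assign $d_i$ so that~\eqref{eq:spacing} holds.

Put $w_i:=r_i/x_i$. Then
\begin{align}
4N_iw_i\ge r_i,\qquad \tau_i^2\le2,\qquad w_i\le p_i\le\sigma_i.
\label{eq:facts}
\end{align}
Draw $u_1,u_2$ independently and uniformly from $[1/2,1]$. We show that each of the two inequalities $I(X_i;Y_i)\ge R_i-\gap_0$ fails with probability less than $1/2$. Some pair $(u_1,u_2)$ then satisfies both. That pair is fixed once and for all, so there is no time sharing.

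\paragraph*{Gap}
Fix $i$. If $\snr_i<1$, then $R_i<1/2$ and there is nothing to prove. Otherwise $r_i^2\le3\snr_i$ and $m_i^2\le3\max(\snr_i,\inr_i)$. There are two cases.

\emph{Case 1: $v_i^2\le3\inr_i$.} By~\eqref{eq:spacing} and~\eqref{eq:split},
\[
\frac{a_i}2\ge\frac{\sqrt{15\,\snr_i}}{x_i}\ge\sqrt5\,w_i,\qquad
\frac{b_i}2\ge\frac{\sqrt{15\,\inr_i}}{x_j}\ge\frac{\sqrt5\,v_i}{x_j}\ge\sqrt5\,w_i.
\]
Condition on the back-off of the user that reaches receiver~$i$ with the smaller gain, and apply Proposition~\ref{prop:dmin} to the back-off of the other user. Using~\eqref{eq:spacing} and $N_k-1<x_k/4$, we get for $0<\epsilon\le\sqrt5\,w_i$
\begin{align}
\Pr[\Delta_i<\epsilon]<\frac{\epsilon\,x_1x_2}{\sqrt{60\max(\snr_i,\inr_i)}}
\le\frac{\epsilon}{\sqrt5\,w_i}\cdot\frac{r_ix_j}{2m_i}
\le\frac{\epsilon}{2\sqrt5\,w_i}.
\label{eq:prob}
\end{align}
Thus $\Delta_i\ge\sqrt5\,w_i$ with probability greater than $1/2$. On this event \eqref{eq:in1}, \eqref{eq:key} and~\eqref{eq:facts} give $I(X_i;Y_i)\ge R_i-\gap_0$.

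\emph{Case 2: $v_i^2>3\inr_i$.} Here $\sigma_i^2\ge v_i^2-\inr_i\ge v_i^2/4$. Also $2\inr_i<1+\snr_i\le2\snr_i$, so $m_i^2\le3\snr_i$. Let $w:=N_jw_i$. Since $N_j\le\max(1,x_j/2)\le x_j$, the inequalities~\eqref{eq:split} and~\eqref{eq:spacing} give
\[
w\le\max\Big(p_i,\frac{v_i}2\Big)\le\sigma_i,\qquad
\sqrt5\,w\le\frac{\sqrt5\,m_i}{x_i}\le\frac{a_i}2.
\]
Now \eqref{eq:in2}, \eqref{eq:key} and~\eqref{eq:facts} give $I(X_i;Y_i)\ge R_i-\gap_0$ for all $(u_1,u_2)$.

\subsection{Very strong interference, i.e., $\inr\ge\snr(1+\snr)$}
\label{sec:vs}

If $\snr<3$, then $R_i<1$ and there is nothing to prove. Otherwise take, as in~\cite{DTD}, $u_i=1$, $\delta_i=0$ and $N_i=N:=\lfloor\sqrt{1+\snr}\rfloor\ge2$. Then $\sigma=\tau=1$. Moreover $\inr\ge N^2\snr$ means $b\ge Na$, so $\Delta_i\ge\min(a,b-(N-1)a)=a$. By~\eqref{eq:in1},
\[
R_i-I(X_i;Y_i)\le R_i-F_i(a)\le\frac12\log\left(\frac{\pi\eu}6\Big(\frac{1+\snr}{N^2}+\frac{1+\snr}{\snr}\cdot\frac{N^2-1}{N^2}\Big)\right).
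\]
As $N^2\le1+\snr<(N+1)^2$, the two summands are at most $9/4$ and $1$. Their sum is below $4$, as required.

\subsection{Very weak interference, i.e., $\snr\ge\inr(1+\inr)$}
\label{sec:vw}

Here Gaussian inputs with power control suffice, as in~\cite{ETW,Geng,DTD}. Assume $\snr>0$ and, by symmetry, $r_2\le r_1$. Let $A:=\snr/(1+\inr)\ge\inr$. Then $r_2^2\le r_1r_2\le v^2=1+\inr+A\le1+2A$, so some $t\in[0,1]$ satisfies $1+At=\max(1,r_2^2/2)$. With $N_1=N_2=1$, $\delta_1=1$ and $\delta_2=t$,
\[
I(X_2;Y_2)=\frac12\log(1+At)\ge R_2-\frac12,\qquad
I(X_1;Y_1)=\frac12\log\Big(1+\frac{\snr}{1+\inr t}\Big).
\]
If $\inr t\le1$, then $I(X_1;Y_1)\ge R_1-\frac12$ because $r_1^2\le1+\snr$. If $\inr t>1$, then $1+At=r_2^2/2$. The ratio $(1+At)/(1+\inr t)$ is nondecreasing in $t$, and $\snr/\inr\ge A+1\ge(v^2+1)/2$. Hence
\[
\frac{r_2^2}2\Big(1+\frac{\snr}{1+\inr t}\Big)
\ge1+\snr\,\frac{1+At}{1+\inr t}
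\ge1+\frac{\snr}{\inr}\cdot\frac{\inr+A}{2}
\ge1+\frac{v^4-1}4\ge\frac{r_1^2r_2^2}4,
\]
and again $I(X_1;Y_1)\ge R_1-\frac12$.
\end{IEEEproof}

\section{Mixed Inputs without Back-off}
\label{sec:full}

The power constraint permits back-off, but~\cite[Theorem~7]{DTD} is phrased for a particular subregion $\Rin$ of~\eqref{eq:tin} in which $u_1=u_2=1$. This section shows that our argument applies to that subregion as well, with our own parameters in place of those tabulated in~\cite{DTD}.

In our notation, $\Rin$ is the union over $(N_1,N_2,\delta_1,\delta_2)$ of the rectangles
\begin{align*}
0\le R_i\le{}&\left[H(T_i)-\frac12\log\left(\frac{\pi\eu}6\Big(1+\frac{12\sigma_i^2}{d_{\min}(T_i)^2}\Big)\right)\right]^+
+\log\frac{\sigma_i}{\tau_i}\\
&-\min\Big(\log N_j,\ \frac12\log\frac{1+\inr_i}{\tau_i^2}\Big),
\end{align*}
where $d_{\min}(T_i)$ is the minimum distance of the support of $T_i$. The right-hand side is at least $F_i(\epsilon)$ whenever $0<\epsilon\le\Delta_i$, and it equals $I(X_i;Y_i)$ when $N_1=N_2=1$. As usual, a negative value is read as rate zero. Sections~\ref{sec:vs} and~\ref{sec:vw} therefore apply to $\Rin$ as they stand. The next proposition handles the other three regimes.

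\begin{prop}
\label{prop:full}
Consider a symmetric G-IC with $\snr\le\inr(1+\inr)$, and let $(R_1,R_2)\in\Rout$.
\begin{enumerate}
\item[(a)] If~\eqref{eq:weak2} holds, then $(R_1,R_2)$ is within $\gap_0$ of $\Rin$.
\item[(b)] Let $\gamma\in(0,1]$, and form a new symmetric channel by multiplying the larger of $\sqrt{\snr}$ and $\sqrt{\inr}$ by $u\in[1/2,1]$. For all $u$ outside a fraction $\gamma$ of this interval, $(R_1,R_2)$ is within $\frac12\log\frac{512\pi\eu}{15\gamma^2}$ of the region $\Rin$ of the new channel.
\end{enumerate}
\end{prop}

\begin{IEEEproof}
If $\snr<2$, then $R_i<1$ and both claims are trivial. Otherwise $\inr\ge1$ and $v^2\le1+2\inr\le3\inr$, which is Case~1 of Section~\ref{sec:general}.

\emph{Part (b).} Keep the parameters~\eqref{eq:choice} of the original channel. At each receiver, the channel now applies the factor $u$ to the PAM with the larger gain, so~\eqref{eq:prob} holds for uniform $u$. Thus $\Delta_i\ge\gamma\sqrt5\,w_i$ for both $i$ with probability greater than $1-\gamma$. The new channel has $\tau_i^2\le2$ and $\sigma_i\ge w_i/2$, so
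\[
R_i-F_i(\gamma\sqrt5\,w_i)\le\frac12\log\left(\frac{16\pi\eu}3\Big(4+\frac{12}{5\gamma^2}\Big)\right)\le\frac12\log\frac{512\pi\eu}{15\gamma^2}.
\]

\emph{Part (a).} Following an idea of~\cite{DTD}, we move rate from the PAM to the Gaussian component until the received constellations no longer interleave. Condition~\eqref{eq:weak2} forces $\snr>\inr$, so $p^2=(1+\snr)/(1+\inr)\le\snr/\inr$. Its left side equals $(1+\inr)p^4+\inr p^2\le(1+\inr)p^4+\snr$, and its right side is $v^4\ge(1+\inr)v^2+\snr$. Hence $v\le p^2$. Set
\[
y_i:=\min(x_i,p),\qquad q_i:=\frac{x_i}{y_i},\qquad N_i=\Big\lceil\frac{y_i}4\Big\rceil,\qquad \delta_i=\frac{q_i^2}{1+\inr}.
\]
Since $\delta_i\le1/y_i^2\le1$, the proof of~\eqref{eq:spacing} gives $d_i\ge\sqrt{60}/y_i$.

Fix $i$ and let $w:=q_jr_i/y_i$. By~\eqref{eq:split} and $v\le p^2$, we have $q_jr_i=\max(r_i,r_ix_j/p)\le px_i$. Therefore
\[
w\le pq_i=\sqrt{(1+\snr)\delta_i}\le\sigma_i.
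\]
By~\eqref{eq:split} and $m^2/p^2\le1+2\inr$, we also have $wy_j=r_ix_j/y_i\le\max(v,m/p)\le\sqrt{3\inr}$. Finally, $a_i\ge\sqrt{60\,\snr}/p\ge\sqrt{60\,\inr}$ and $(N_j-1)b_i\le\sqrt{12\,\inr}$, so
\[
\Delta_i\ge\min\big(b_i,\ a_i-(N_j-1)b_i\big)\ge\frac{\sqrt{15\,\inr}}{y_j}\ge\sqrt5\,w.
\]
As $4N_i\ge y_i$ and $\tau_i^2\le2q_j^2$, \eqref{eq:key} gives $F_i(\sqrt5\,w)\ge R_i-\gap_0$.
\end{IEEEproof}

\begin{rem}
Part~(a) gives the Weak2 row of Table~\ref{tab:old} for $\Rin$. Part~(b) gives the two starred rows, one octave of the larger gain at a time. Its gap is small enough by Remark~\ref{rem:compare}, since $512/15<40$. Also, as long as the scaled gain remains the larger one, the outer bound of the new channel lies inside the original one. Indeed, $s,m,p,v$ are nondecreasing in $\snr$, and for $\inr\ge\snr$ the constraints~\eqref{eq:outer} reduce to $r_i\le s$ and $r_1r_2\le m$, because $p=1$, $s\le v$ and $m\le v^2$.

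The outage set in~(b) is measured relative to the octave and depends on the rate pair. This is the sense in which we read the outage statement of~\cite{DTD}, where the measure is computed for rescaled gains and fixed constellation sizes~\cite[Appendix~C]{DTD}. Theorem~\ref{thm:main} needs no such convention.
\end{rem}

\section{Conclusion}
\label{sec:concl}

One PAM and one Gaussian component per user bring TINnoTS within $3.64$~bits of the capacity region of any real two-user G-IC. The proof consists of the Ozarow-Wyner bound, one union bound, and the formula~\eqref{eq:x}. Once the transmitters may lower their power slightly, both the outage set and the growing gap of~\cite{DTD} disappear, and the asymmetric channels left open there are covered by the same argument. We have not tried to optimize the constant.

\end{document}
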